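\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theo}[lemma]{Theorem}
\newtheorem{coro}[lemma]{Corollary}
\newtheorem{pro}[lemma]{Proposition}
\newtheorem{fed}[lemma]{Definition}
\numberwithin{equation}{section}

\newcommand{\disc}{\mathbb{D}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\linf}{L^\infty(\disc)}
\newcommand{\ov}{\overline}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\om}{\omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title{Idempotents and finite spectra of Toeplitz operators on the Bergman space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We prove that $0$ and $I$ are the only idempotent Toeplitz operators with bounded symbol on the Bergman space of the disk, and that the essential spectrum of a self-adjoint one is either a point or an infinite set. Both facts follow from a zero product theorem for commuting Toeplitz operators with closed range. The symbols are arbitrary bounded measurable functions.
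\end{abstract}

\section{Introduction and preliminaries}

Write $dA$ for the area measure of total mass one on the unit disk $\disc$, and $\Pi$ for the orthogonal projection from $L^2(\disc,dA)$ onto the Bergman space $A^2$ of its analytic elements. This space has the orthonormal basis $e_n=\sqrt{n+1}\,z^n$ and the reproducing kernels $K_z(\zeta)=(1-\ov z\zeta)^{-2}$. Each $a\in\linf$ defines a Toeplitz operator
$$
T_af(z)=\Pi(af)(z)=\int_\disc \frac{a(\zeta)f(\zeta)}{(1-z\ov\zeta)^2}\,dA(\zeta),\qquad f\in A^2 .
$$
We are interested in the sets that can be the spectrum $\sigma(T_a)$ or the essential spectrum $\sigma_e(T_a)$.

On the Hardy space, the spectrum of a self-adjoint Toeplitz operator is an interval \cite{hw}. On $A^2$ the same holds for real harmonic symbols \cite{ms}, although complex harmonic symbols can have disconnected essential spectrum \cite{sz}. Su\'arez \cite{su2} described the eigenvalue sequences of the limits of radial Toeplitz operators, and deduced that their essential spectra are exactly the nonempty compact connected sets. Without radial symmetry, the limits of Toeplitz operators fill the whole Toeplitz algebra \cite{xia}, and every nonempty compact subset of $\R$ is the essential spectrum of one of them (Proposition \ref{examples}). So an obstruction for general real symbols has to distinguish Toeplitz operators from their norm limits.

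The first case to decide is that of two points. Can $T_a$ be a projection other than $0$ and $I$? Can it be a nontrivial projection modulo compact operators? Since $T_a^2=T_a$ means that $T_aT_{1-a}=0$, the first question is an instance of the zero product problem, which asks whether a product of nonzero Toeplitz operators can vanish. On the Hardy space it cannot, by Brown and Halmos \cite{bh} for two factors and by Aleman and Vukoti\'c \cite{av} in general. On $A^2$, Ahern and \v{C}u\v{c}kovi\'c settled the problem for two factors when both symbols are harmonic \cite{ac1} or one is radial \cite{ac2}. There are extensions to symbols with finitely many angular frequencies \cite{le,qlh}, and to any number of harmonic symbols continuous on $\ov\disc$ \cite{wz}. All these results need some symbol of a special form. For arbitrary symbols there is Luecking's theorem \cite{lu} that $T_a$ has finite rank only if $a=0$. It excludes nontrivial idempotents of finite rank or corank, and we know of no earlier result that excludes the others.

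We show that the answer to both questions is negative. More generally, if $p$ is a polynomial with simple zeros and $a\in\linf$, then
\begin{align*}
p(T_a)=0\ &\Longrightarrow\ a \text{ is constant},\\
p(T_a)\text{ is compact}\ &\Longrightarrow\ T_a-\lambda \text{ is compact for some }\lambda\in\C
\end{align*}
(Theorem \ref{alg}). Hence, for real $a$, the set $\sigma_e(T_a)$ is a point or is infinite. It also follows that most compact subsets of $\R$, in the sense of Baire category, are neither the spectrum nor the essential spectrum of any such operator. These are consequences of our main result, Theorem \ref{main}: \emph{a product of commuting nonzero Toeplitz operators with closed range never has finite rank}. We do not settle the zero product problem without these two hypotheses.

The proof rests on two theorems about arbitrary bounded symbols. The first is a local form of Luecking's theorem: if $T_a$ has closed range and its Berezin transform tends to $0$ at a single boundary point, then $a=0$ (Section \ref{sclosed}). The second is a substitute for the Brown--Halmos theorem: if $T_aT_b$ is a Toeplitz operator, then either $T_b$ satisfies a differential equation, or $T_a$ sends polynomials to functions each of whose derivatives is bounded near almost every boundary point (Section \ref{sbh}). In Section \ref{svert} we see that when $T_a$ and $T_a^*$ both have this regularity, $a$ behaves like a radial symbol at almost every boundary point. The connectedness that holds in the radial theory then applies locally.

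\subsection{Limit symbols}

The Berezin transform of $a\in\linf$ is $B(a)(z)=\la T_aK_z,K_z\ra/\|K_z\|^2$. We use the following standard facts, which can be found in \cite{zhu}. The map $B$ is injective and commutes with composition by automorphisms of $\disc$. For $b\in\linf$ we have $|\Pi b(z)|\le C\|b\|_\infty\log\frac{2}{1-|z|}$. For $t>-1$,
\begin{equation}\label{fr}
\int_\disc\frac{(1-|v|^2)^t\,dA(v)}{|1-z\ov v|^{2+t+c}}\le
\begin{cases} C_{t,c} & \text{if } c<0,\\ C_{t,c}\,(1-|z|^2)^{-c} & \text{if } c>0.\end{cases}
\end{equation}
If $b_n\to b$ weak-star in $\linf$ and $q$ is a polynomial, the logarithmic bound and dominated convergence give $\Pi(b_nq)\to\Pi(bq)$ in $L^6$. In particular,
\begin{equation}\label{strong}
\|\Pi b_n-\Pi b\|_6\to0,\qquad T_{b_n}\to T_b\ \text{ and }\ T_{b_n}^*\to T_b^*\ \text{ strongly}.
\end{equation}

For $z=re^{i\theta}\in\disc$, with $\theta=0$ if $z=0$, put
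$$
\psi_z(v)=e^{i\theta}\,\frac{r-v}{1-rv},\qquad U_zf=(f\circ\psi_z)\,\psi_z',\qquad a_z=a\circ\psi_z .
$$
Then $U_z$ is unitary on $A^2$, $U_zT_aU_z^*=T_{a_z}$, and $U_zK_z$ is a constant of modulus $\|K_z\|=(1-r^2)^{-1}$. When $|z|\to1$, the operators $U_z^*$ tend weakly to $0$, so
\begin{equation}\label{comp}
U_zFU_z^*\to0\ \text{ strongly, for every compact } F.
\end{equation}

\begin{fed}
A function $b\in\linf$ is a limit symbol of $a$ at $\om\in\partial\disc$ if $a_{z_n}\to b$ weak-star for some sequence $z_n\to\om$.
\end{fed}

\noindent
The corresponding $T_b$ are limit operators of $T_a$, as used in \cite{su1}. Every sequence $z_n\to\om$ has a subsequence that produces a limit symbol. The next estimate is a local version of the one by Axler and Zheng \cite{az}, with their proof. We regard $\chi_VT_a$ as an operator from $A^2$ into $L^2$.

\begin{lemma}\label{schur}
There is an absolute constant $C$ such that, for every $a\in\linf$ and every measurable $V\subset\disc$,
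$$
\|\chi_VT_a\|^2\le C\,\|a\|_\infty\,\sup_{z\in V}\|\Pi\,\ov{a_z}\|_6 .
$$
\end{lemma}
\begin{proof}
The operator $T_a$ has an integral kernel of modulus
$$
k(z,w)=|(T_{\ov a}K_z)(w)|\le\|a\|_\infty\int_\disc|K_z||K_w|\,dA .
$$
Let $\rho(z)=(1-|z|^2)^{-1/2}$. Two applications of \eqref{fr} give $\int k(z,w)\rho(z)\,dA(z)\le C\|a\|_\infty\,\rho(w)$. The substitution $w=\psi_z(v)$ gives
$$
\int_\disc k(z,w)\rho(w)\,dA(w)=\rho(z)\int_\disc|\Pi\,\ov{a_z}(v)|\,\frac{\rho(v)}{|1-rv|}\,dA(v)\le C\rho(z)\,\|\Pi\,\ov{a_z}\|_6,
$$
by H\"older's inequality and \eqref{fr} with $t=-3/5$ and $c=-1/5$. Now apply Schur's test.
\end{proof}

\section{A local form of Luecking's theorem}\label{sclosed}

Multiplying a symbol by bounded analytic or co-analytic functions does not increase the rank of its Toeplitz operator. This is a familiar device in finite rank problems (see \cite{rs}). For an operator of infinite rank with closed range, we replace the rank by the vanishing of a Schur complement.

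\begin{theo}\label{local}
Let $a\in\linf$ be such that $T_a$ has closed range. If there is $\om\in\partial\disc$ such that $B(a)(z)\to0$ when $z\to\om$, then $a=0$.
\end{theo}
\begin{proof}
Assume that $\|a\|_\infty\le1$ and write $T=T_a$. Let $P$ and $Q$ be the orthogonal projections onto the ranges of $T^*$ and $T$, respectively. Then $T=QTP$, and $T:PA^2\to QA^2$ has an inverse of norm at most $1/\delta$ for some $\delta>0$.

If $a_{z_n}\to b$ with $z_n\to\om$, then $B(b)(v)=\lim B(a)(\psi_{z_n}(v))=0$ for all $v$. So $0$ is the only limit symbol of $a$ at $\om$, and the same is true of $\ov a$. Let $V_\eps=\{z\in\disc:|z-\om|<\eps\}$. By Lemma \ref{schur} and \eqref{strong},
\begin{equation}\label{small}
\|\chi_{V_\eps}P\|+\|\chi_{V_\eps}Q\|\le\delta^{-1}\big(\|\chi_{V_\eps}T^*\|+\|\chi_{V_\eps}T\|\big)\to0\quad\text{when }\eps\to0 .
\end{equation}
On the other hand, $\|\chi_{V_\eps}K_z\|/\|K_z\|\to1$ when $z\to\om$, for each $\eps$. Hence $P\ne I$ and $Q\ne I$, and we can fix nonzero functions $f\in\ker T$ and $g\in\ker T^*$. We shall prove that
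\begin{equation}\label{goal}
\int_D af\ov g\,dA=0\quad\text{for every closed disk }D\subset\disc .
\end{equation}
This gives $af\ov g=0$ almost everywhere, and therefore $a=0$.

Let $\Gamma$ be the union of $D$ and the segment from its center to $\om$, and let
$$
G_n=\{z\in\C\setminus D:\ \operatorname{dist}(z,\Gamma)<1/n\}.
$$
This is a connected open set containing $\om$. So the compact set $\ov\disc\setminus G_n$ has connected complement, and $D$ is relatively open and closed in it. Runge's theorem provides polynomials $h_n$ with
$$
|h_n-\chi_D|<1/n\quad\text{on }\ \ov\disc\setminus G_n .
$$
The sets $G_n$ decrease to a set of area zero. For fixed $\eps$ and large $n$, the sets $(\disc\cap G_n)\setminus V_\eps$ lie in a fixed compact subset of $\disc$, where the unit ball of $A^2$ is uniformly bounded. Together with \eqref{small}, this shows that $\|\chi_{G_n}P\|\to0$.

Fix $n$ with $\|\chi_{G_n}P\|\le\delta/8$. For $0\le t\le\delta/8$ consider the unimodular function $\phi=\exp(it\re h_n)$. Since $|\phi-1|\le2t$ on $\disc\setminus G_n$,
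$$
\|Q(T_{a\phi}-T)P\|\le2t+2\|\chi_{G_n}P\|\le\delta/2 .
$$
Thus $Z=QT_{a\phi}P:PA^2\to QA^2$ is invertible, with $\|Z^{-1}\|\le2/\delta$. Moreover, if $X$ and $Y$ are the Toeplitz operators with symbols $\exp(it\ov{h_n}/2)$ and $\exp(ith_n/2)$, then
$$
T_{a\phi}=XTY\qquad\text{and}\qquad Z=(QXQ)\,T\,(PYP).
$$
It follows that $PYP$ is bounded below on $PA^2$ for every $t\in[0,\delta/8]$. It depends continuously on $t$ in norm and is the identity when $t=0$. The index of semi-Fredholm operators is locally constant, so $PYP$ is invertible on $PA^2$ for all these $t$. Then $QXQ$ is invertible on $QA^2$, and $T(PYP)Z^{-1}(QXQ)$ is the identity of $QA^2$. Consequently,
$$
T_{a\phi}\,Z^{-1}Q\,T_{a\phi}=X\,\big[T(PYP)Z^{-1}(QXQ)\big]\,TY=T_{a\phi}.
$$
Apply this identity to $f$ and pair it with $g$. Since $Tf=0$ and $T^*g=0$, we obtain
$$
\Big|\int_\disc a(\phi-1)f\ov g\,dA\Big|=|\la Z^{-1}QT_{a\phi}f,\,T_{a\phi}^*g\ra|
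\le\frac2\delta\,\|(\phi-1)f\|\,\|(\phi-1)g\| .
$$
When $n\to\infty$, the function $\phi-1$ tends to $(e^{it}-1)\chi_D$ boundedly and almost everywhere. So, for small $t>0$,
$$
\Big|\int_D af\ov g\,dA\Big|\le\frac2\delta\,|e^{it}-1|\,\|f\|\,\|g\|,
$$
and \eqref{goal} follows by letting $t\to0$.
\end{proof}

An operator of finite rank has closed range, and its Berezin transform vanishes on the whole boundary. So the theorem contains Luecking's theorem for bounded symbols.

\section{A theorem of Brown--Halmos type}\label{sbh}

Let $\cA$ be the disk algebra and $\cM$ the field of meromorphic functions on $\disc$. By a differential operator we mean a finite sum $L=\sum c_j\,(d/dz)^j$ with $c_j\in\cM$. A nonzero differential operator has finite dimensional kernel in $\cM$, and the composition of two nonzero ones is nonzero.

\begin{fed}
A symbol $a\in\linf$ is tame if for every polynomial $q$ and every $n\ge0$ there is $W\in\cA$, $W\not\equiv0$, such that $W\cdot(T_aq)^{(n)}\in\cA$.
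\end{fed}

\noindent
Co-analytic symbols and radial symbols are tame, because their Toeplitz operators preserve the polynomials. In general tameness is a severe restriction, since $T_a1=\Pi a$ can be any Bloch function.

We shall test operators on functions that vanish to high order at a variable point $w$. For $N\ge0$, let $\cF_N$ be the set of families $u=(u_w)_{w\in\ov\disc}$ of the form
$$
u_w(z)=(z-w)^Ng_w(z),
$$
where $w\mapsto g_w\in A^2$ is continuous on $\ov\disc$ and analytic on $\disc$. Clearly $\cF_{N+1}\subset\cF_N$. Operators and derivatives applied to $u_w$ always act on the variable $z$.

\begin{lemma}\label{taylor}
Let $a\in\linf$, $N\ge1$ and $u\in\cF_{N+1}$. Then there are $c_j\in\cA$ and $v\in\cF_N$ such that
$$
T_au_w(z)=\sum_{j<N}c_j(w)(z-w)^j+v_w(z).
$$
In particular, $w\mapsto(T_au_w)^{(j)}(w)=j!\,c_j(w)$ belongs to $\cA$ for $j<N$.
\end{lemma}
\begin{proof}
Put $x=(z-w)\ov\zeta/(1-w\ov\zeta)$ in the identity
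$$
\frac1{(1-x)^2}=\sum_{j<N}(j+1)x^j+\frac{x^N}{(1-x)^2}+\frac{Nx^N}{1-x}.
$$
Since $1-x=(1-z\ov\zeta)/(1-w\ov\zeta)$, we get
$$
\frac1{(1-z\ov\zeta)^2}=\sum_{j<N}\frac{(j+1)\,\ov\zeta^{\,j}(z-w)^j}{(1-w\ov\zeta)^{j+2}}
+\frac{(z-w)^N\,\ov\zeta^{\,N}}{(1-w\ov\zeta)^{N+1}}\cdot\frac{N+1-w\ov\zeta-Nz\ov\zeta}{(1-z\ov\zeta)^2}.
$$
Integrate against $a(\zeta)u_w(\zeta)=a(\zeta)(\zeta-w)^{N+1}g_w(\zeta)$. This gives the expansion, with
\begin{align*}
c_j(w)&=(j+1)\int_\disc a(\zeta)\,\ov\zeta^{\,j}\,\frac{(\zeta-w)^{N+1}}{(1-w\ov\zeta)^{j+2}}\,g_w(\zeta)\,dA(\zeta),\\
v_w&=(z-w)^N\Big[\Pi\big((N+1-w\ov\zeta)H_w\big)-Nz\,\Pi(\ov\zeta H_w)\Big],
\end{align*}
where
$$
H_w(\zeta)=a(\zeta)\,\ov\zeta^{\,N}\Big(\frac{\zeta-w}{1-w\ov\zeta}\Big)^{N+1}g_w(\zeta).
$$
We have $|\zeta-w|\le|1-w\ov\zeta|$ for $\zeta\in\disc$ and $w\in\ov\disc$, and $j+2\le N+1$. So the factors that multiply $g_w$ are uniformly bounded, and for each $\zeta$ they belong to $\cA$ as functions of $w$. By dominated convergence, $c_j\in\cA$, and $w\mapsto H_w\in L^2$ is continuous on $\ov\disc$ and analytic on $\disc$.
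\end{proof}

On the Hardy space, $T_aT_b$ is a Toeplitz operator only if $a$ is co-analytic or $b$ is analytic \cite{bh}. The two alternatives below, for $m=1$, take the place of these two conditions.

\begin{theo}\label{bh}
Let $m\ge1$ and $a,c,a_1,\dots,a_m\in\linf$. Put $S_0=I$ and $S_k=T_{a_k}\cdots T_{a_1}$. If $T_aS_m-T_c$ has finite rank, then at least one of the following holds.
\begin{enumerate}
\item[\rm(1)] The symbol $a$ is tame.
\item[\rm(2)] There are differential operators $L_0,\dots,L_m$, with $L_m\ne0$, such that $\sum_{k=0}^mL_kS_kf=0$ for every $f\in A^2$.
\end{enumerate}
\end{theo}
\begin{proof}
Suppose that (2) fails, and fix a polynomial $q$ and $n\ge0$. Take $N>\max\{n+1,\deg q\}$ and let $N_k=N+m-k$. The kernel of $T_aS_m-T_c$ is the common kernel of finitely many bounded functionals $\ell_j$.

Let $X_{-1}$ be the vector space over $\cM$ formed by the finite sums
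$$
u_w(z)=(z-w)^{N_0}\sum_ix_i(w)z^i,\qquad x_i\in\cM .
$$
Say that $u$ is \emph{integral} if every $x_i$ is in $\cA$. The integral elements span $X_{-1}$ and belong to $\cF_{N_0}$. Define $\cM$-linear forms $\Lambda_{k,j}:X_{-1}\to\cM$ by
$$
\Lambda_{0,j}(u)(w)=\ell_j(u_w),\qquad
\Lambda_{k,j}(u)(w)=(S_ku_w)^{(j)}(w)\quad(1\le k\le m,\ 0\le j<N_k),
$$
and let $X_k=\{u\in X_{k-1}:\Lambda_{k,j}(u)=0\text{ for all }j\}$. We claim that for $0\le k\le m$:
\begin{enumerate}
\item[(a)] $\Lambda_{k,j}(u)\in\cA$ for every integral $u\in X_{k-1}$;
\item[(b)] $S_ku\in\cF_{N_k}$ for every integral $u\in X_k$;
\item[(c)] $X_k$ is spanned by its integral elements.
\end{enumerate}
Statements (a) and (b) are clear for $k=0$. For $k\ge1$ they follow from (b) for $k-1$, by applying Lemma \ref{taylor} to $T_{a_k}$ and $S_{k-1}u\in\cF_{N_k+1}$. To get (c) by induction, write an element of $X_k$ as a combination of finitely many integral elements of $X_{k-1}$. By (a), membership in $X_k$ is a homogeneous linear system for the coefficients whose matrix has entries in $\cA$. Its solution space has a basis over the field of fractions of $\cA$, and we can clear denominators. This proves the claim.

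Next we show that the map
$$
\Lambda=(\Lambda_{m,0},\dots,\Lambda_{m,N-1}):X_{m-1}\to\cM^N
$$
is onto. Otherwise some nontrivial combination of the $\Lambda_{m,j}$ vanishes on $X_{m-1}$, and so it is a combination of the finitely many forms that define $X_{m-1}$. That is, there are differential operators $L_1,\dots,L_m$, with $L_m\ne0$, and functions $d_j\in\cM$, such that
$$
\Phi f=\sum_{k=1}^mL_kS_kf+\sum_j\ell_j(f)\,d_j
$$
has the following property: if $w\in\disc$ is not a pole of any of the coefficients, and $f$ is a polynomial divisible by $(z-w)^{N_0}$, then $(\Phi f)(w)=0$. For such $w$ and any polynomial $f$, Taylor's formula gives
$$
(\Phi f)(w)=\sum_{j<N_0}\alpha_j(w)f^{(j)}(w),\qquad\text{where }\ \alpha_j(w)=\frac1{j!}\,\Phi\big((z-w)^j\big)(w).
$$
The $\alpha_j$ are meromorphic, and both sides are continuous in $f\in A^2$. Taking $L_0=-\sum\alpha_j(d/dz)^j$, we find that $\sum_{k=0}^mL_kS_kf$ lies in the complex span of the $d_j$ for every $f\in A^2$. The Wronskian with a basis of this span is a nonzero differential operator $L$ that annihilates it. Then the operators $LL_k$ satisfy (2), contrary to our assumption.

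So $\Lambda$ is onto, and by (c) there are $N$ integral elements of $X_{m-1}$ whose images form a basis of $\cM^N$. By (a), the determinant $W\not\equiv0$ of this basis is in $\cA$, and Cramer's rule gives an integral $u\in X_{m-1}$ such that
$$
\Lambda_{m,j}(u)=W\,q^{(j)}\quad\text{for }0\le j<N .
$$
By (b), $S_{m-1}u\in\cF_{N+1}$. Since $\deg q<N$, Lemma \ref{taylor} says that $S_mu_w=W(w)\,q+v_w$ with $v\in\cF_N$. Since $u\in X_0$, we also have $T_aS_mu_w=T_cu_w$. Thus $W(w)\,T_aq=T_cu_w-T_av_w$, and
$$
W(w)\,(T_aq)^{(n)}(w)=(T_cu_w)^{(n)}(w)-(T_av_w)^{(n)}(w).
$$
Here $u,v\in\cF_N$ and $n<N-1$, so the right side is in $\cA$ by Lemma \ref{taylor}. Hence $a$ is tame.
\end{proof}

\begin{coro}\label{tame}
Let $m\ge2$ and let $T_{a_1},\dots,T_{a_m}$ be commuting Toeplitz operators with bounded symbols. Suppose that their product has finite rank, and that no product obtained by omitting one factor has finite rank. Then all the symbols $a_j$ and $\ov{a_j}$ are tame.
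\end{coro}
\begin{proof}
The hypotheses are preserved by permutations and by taking adjoints, so it is enough to consider $a_m$. If it is not tame, Theorem \ref{bh}, applied to $T_{a_m}S_{m-1}$ with $c=0$, gives a nontrivial relation $\sum_{j<m}L_jS_j=0$. Let $k$ be the least index with $L_k\ne0$, and let $R=T_{a_{k+2}}\cdots T_{a_m}$, with $R=I$ if $k=m-1$.

If $g\in\ker S_m$ then $S_{k+1}Rg=S_mg=0$. So $S_jRg=0$ for all $j>k$, and the relation reduces to $L_kS_kRg=0$. Thus $S_kR$ maps the space $\ker S_m$, of finite codimension, into the finite dimensional space $\ker L_k$. Hence $S_kR$ has finite rank. But $S_kR$ is the product that omits $T_{a_{k+1}}$, a contradiction.
\end{proof}

\section{Vertical limit symbols}\label{svert}

The map $v\mapsto s=x+iy=(1+v)/(1-v)$ takes $\disc$ onto the half-plane $x>0$. We write $b(x,y)$ for a function $b\in\linf$ in these coordinates, and call $b$ \emph{vertical} if it does not depend on $y$. By the Paley--Wiener theorem, the Toeplitz operator with a vertical symbol $b$ is unitarily equivalent to multiplication on $L^2(0,\infty)$ by
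\begin{equation}\label{gamma}
\gamma_b(\xi)=2\xi\int_0^\infty b(x)\,e^{-2\xi x}\,dx
\end{equation}
(see \cite{vas}). This function is continuous on $(0,\infty)$. It is the counterpart of the eigenvalue sequence of a radial Toeplitz operator.

\begin{pro}\label{vertical}
If $a$ and $\ov a$ are tame, then for almost every $\om\in\partial\disc$ all the limit symbols of $a$ at $\om$ are vertical.
\end{pro}
\begin{proof}
The boundary zeros of a nonzero function of $\cA$ form a null set. So, for almost every $\om$, each of the countably many functions $(T_ae_i)^{(n)}$ and $(T_{\ov a}e_i)^{(n)}$ is bounded in some neighborhood of $\om$ in $\disc$. Fix such a point, and a limit symbol $b$ of $a$ at $\om$.

Let $j\ge0$ and $n\ge j+2$. The binomial expansion of $(\zeta-z)^j$ shows that
$$
J(z)=\int_\disc a(\zeta)\,\frac{(\zeta-z)^j\,\ov\zeta^{\,n}}{(1-z\ov\zeta)^{n+2}}\,dA(\zeta)
$$
is a linear combination of the functions $z^{j-i}(T_ae_i)^{(n)}(z)$, $i\le j$. So it is bounded near $\om$. With $r=|z|$, the substitution $\zeta=\psi_z(v)$ gives
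$$
\Big|\int_\disc a_z(v)\,\frac{v^j(r-\ov v)^n}{(1-rv)^{j+2}}\,dA(v)\Big|=(1-r^2)^{n-j}\,|J(z)|\to0\quad\text{when }z\to\om .
$$
Since $|r-\ov v|\le|1-rv|\le2$, the fraction in the integrand is uniformly bounded, and it converges in $L^1$ when $r\to1$. Therefore $\int b(v)\,v^j(1-\ov v)^n(1-v)^{-j-2}\,dA(v)=0$. In the half-plane this reads
$$
\iint_{x>0}b(x,y)\,\frac{(s-1)^j}{(\ov s+1)^{l}}\,dx\,dy=0\quad\text{for all }j\ge0,\ l\ge j+4 .
$$
Because $2x=(s-1)+(\ov s+1)$, the same equalities hold with $x^j$ in place of $(s-1)^j$. They say that the function
$$
F_j(\tau)=\iint_{x>0}\frac{b(x,y)\,x^j}{(\ov s+\tau)^{j+4}}\,dx\,dy,
$$
which is analytic for $\re\tau>0$, vanishes with all its derivatives at $\tau=1$. So $F_j\equiv0$.

Given $\eta\in C_c^\infty(0,\infty)$, put
$$
\beta(x)=\int_\R b(x,y)\Big[\int_0^\infty\eta(\xi)\,e^{-\xi x}e^{i\xi y}\,d\xi\Big]dy .
$$
Two integrations by parts show that the bracket is $O(e^{-\eps x}(1+y^2)^{-1})$ for some $\eps>0$. For each $j$ there is a Schwartz function $\kappa$ such that
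$$
\eta(\xi)=\frac{\xi^{j+3}e^{-\xi}}{(j+3)!}\int_\R\kappa(t)\,e^{-it\xi}\,dt\qquad(\xi>0),
$$
and then the bracket equals $\int\kappa(t)(\ov s+1+it)^{-j-4}\,dt$. By Fubini's theorem,
$$
\int_0^\infty x^j\beta(x)\,dx=\int_\R\kappa(t)\,F_j(1+it)\,dt=0 .
$$
As $\beta$ decays exponentially and all its moments vanish, $\beta=0$ almost everywhere.

Let $\eta$ run through a countable dense subset of $C_c^\infty(0,\infty)$. We conclude that, for almost every $x$, the Fourier transform of the tempered distribution $b(x,\cdot)$ vanishes on $(-\infty,0)$. The same argument applies to $\ov b$, which is a limit symbol of $\ov a$. So the Fourier transform of $b(x,\cdot)$ is supported at the origin. Then $b(x,\cdot)$ is a bounded polynomial, that is, a constant.
\end{proof}

\begin{pro}\label{invertible}
Suppose that $a\in\linf$ is not zero, that $T_a$ has closed range, and that all the limit symbols of $a$ at some $\om\in\partial\disc$ are vertical. Then $T_b$ is invertible for each of these limit symbols $b$.
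\end{pro}
\begin{proof}
Since the range is closed, there is $\delta>0$ with $(T_a^*T_a)^2\ge\delta^2\,T_a^*T_a$. This inequality passes to every $T_{a_z}$ and, by \eqref{strong}, to $T_b$. Thus the continuous function \eqref{gamma} satisfies $|\gamma_b|^4\ge\delta^2|\gamma_b|^2$ on $(0,\infty)$. So either $T_b=0$, or $T_b$ is invertible and $\|T_b1\|\ge\delta$.

The function $\|T_{a_z}1\|=\|T_aK_z\|/\|K_z\|$ is bounded and continuous on $\disc$, so its cluster set at $\om$ is connected. By \eqref{strong}, this set consists of the numbers $\|T_b1\|$. It is therefore equal to $\{0\}$ or contained in $[\delta,\infty)$. Since $|B(a)(z)|\le\|T_{a_z}1\|$, Theorem \ref{local} excludes the first possibility.
\end{proof}

\section{Zero products and spectra}

The three preceding sections combine to give the main result.

\begin{theo}\label{main}
Let $a_1,\dots,a_m\in\linf$ be such that $T_{a_1},\dots,T_{a_m}$ commute and have closed range. If $T_{a_1}\cdots T_{a_m}$ has finite rank, then $a_j=0$ for some $j$.
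\end{theo}
\begin{proof}
Suppose that no $a_j$ is zero. After discarding factors, we can assume that the product $F$ has finite rank and that no factor can be omitted without losing this property. Theorem \ref{local} shows that $m\ge2$.

By Corollary \ref{tame} and Proposition \ref{vertical}, there is $\om\in\partial\disc$ at which all the limit symbols of all the $a_j$ are vertical. Take $z_n\to\om$ such that $(a_j)_{z_n}$ has a weak-star limit $b_j$ for every $j$. By \eqref{strong} and \eqref{comp},
$$
T_{b_1}\cdots T_{b_m}=\lim_nU_{z_n}FU_{z_n}^*=0
$$
in the strong operator topology. This is impossible, because every $T_{b_j}$ is invertible by Proposition \ref{invertible}.
\end{proof}

If $a$ and $b$ are real, $T_aT_b=0$ implies $T_bT_a=0$. So two nonzero self-adjoint Toeplitz operators with closed range never have product zero. Both hypotheses of the theorem are automatic in the next result, where $\|\cdot\|_e$ denotes the essential norm.

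\begin{theo}\label{alg}
Let $p(z)=(z-\lambda_1)\cdots(z-\lambda_m)$, with distinct $\lambda_j\in\C$.
\begin{enumerate}
\item[\rm(1)] If $a\in\linf$ and $p(T_a)=0$, then $a$ is one of the constants $\lambda_j$. In particular, $T_a^2=T_a$ only if $a=0$ or $a=1$.
\item[\rm(2)] Given $M,\eta>0$ there is $\eps>0$ such that, whenever $\|a\|_\infty\le M$,
$$
\|p(T_a)\|_e<\eps\ \Longrightarrow\ \min_j\|T_a-\lambda_j\|_e<\eta .
$$
The same implication holds with the operator norm on both sides.
\item[\rm(3)] If $a\in\linf$ and $p(T_a)$ is compact, then $T_a-\lambda_j$ is compact for some $j$.
\end{enumerate}
\end{theo}
\begin{proof}
If $p(T_a)=0$, the range of $T_{a-\lambda_j}$ is the kernel of $\prod_{i\ne j}(T_a-\lambda_i)$, and so it is closed. Hence (1) follows from Theorem \ref{main}.

For (2), let $\mathcal B$ be the closed ball of radius $M$ in $\linf$. It is compact and metrizable in the weak-star topology. By \eqref{strong}, the function
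$$
\Psi(b)=\sum_{n\ge0}2^{-n-1}\|p(T_b)e_n\|
$$
is continuous on $\mathcal B$, and the sets $O_j=\{b\in\mathcal B:\|\Pi\ov b-\ov{\lambda_j}\|_6<\tau\}$ are open. They are pairwise disjoint if $\tau>0$ is small. By (1), $\Psi$ has no zeros outside $\bigcup O_j$, so there is $\eps>0$ such that $\Psi\ge\eps$ there.

Let $a\in\mathcal B$ satisfy $\|p(T_a)\|_e<\eps$. By \eqref{comp},
$$
\limsup_{|z|\to1}\Psi(a_z)\le\|p(T_a)\|_e<\eps .
$$
So $a_z\in\bigcup O_j$ for all $z$ in an annulus $V=\{r_0<|z|<1\}$. The map $z\mapsto a_z$ is weak-star continuous on the connected set $V$, and hence it takes its values in a single $O_j$. Lemma \ref{schur}, applied to $a-\lambda_j$, gives
$$
\|\chi_V(T_a-\lambda_j)\|^2\le C(M+|\lambda_j|)\,\tau .
$$
This is less than $\eta^2$ if $\tau$ was chosen small enough in terms of $p$, $M$ and $\eta$. Multiplication by $\chi_{\disc\setminus V}$ is compact from $A^2$ into $L^2$, so $\|T_a-\lambda_j\|_e<\eta$. If $\|p(T_a)\|<\eps$, then $\Psi(a_z)<\eps$ for all $z$, and taking $r_0=0$ we get $\|T_a-\lambda_j\|<\eta$.

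Finally, (3) follows from (2) by letting $\eta\to0$.
\end{proof}

We return to the question about spectra. Let $\mathcal H$ be the complete metric space of nonempty compact subsets of $\R$, with the Hausdorff distance.

\begin{coro}\label{spectra}
\begin{enumerate}
\item[\rm(1)] Let $a\in\linf$ be real or, more generally, such that $T_a$ is normal. Then $\sigma(T_a)$ is infinite unless $a$ is constant, and $\sigma_e(T_a)$ is either a point or an infinite set.
\item[\rm(2)] The sets $\sigma(T_a)$ and $\sigma_e(T_a)$, with $a\in\linf$ real, form a subset of the first category of $\mathcal H$. In particular, there are Cantor sets that are not of either form.
\end{enumerate}
\end{coro}
\begin{proof}
A normal element of a $C^*$-algebra with finite spectrum is annihilated by a polynomial with simple zeros. So (1) follows from parts (1) and (3) of Theorem \ref{alg}.

For (2), let $\Sigma_M$ be the family of the sets $\sigma(T_a)$ and $\sigma_e(T_a)$ with $a$ real and $\|a\|_\infty\le M$. Let $E\subset\R$ be a finite set of diameter $d>0$, let $p(z)=\prod_{\lambda\in E}(z-\lambda)$, and take $\eps$ from Theorem \ref{alg} with $\eta=d/4$. Every $\sigma\in\Sigma_M$ with $\max_\sigma|p|<\eps$ has diameter at most $d/2$. Hence $E$ is not in the closure of $\Sigma_M$. Such sets $E$ are dense in $\mathcal H$, so $\Sigma_M$ is nowhere dense for every $M$. The last assertion holds because the Cantor sets are residual in $\mathcal H$.
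\end{proof}

To conclude, we use the standard construction with sparse disks to show that both restrictions disappear for limits of Toeplitz operators, and that the essential spectra in (2) are nevertheless dense in $\mathcal H$.

\begin{pro}\label{examples}
Every $E\in\mathcal H$ is the essential spectrum of a norm limit of Toeplitz operators with real bounded symbols. If $E$ contains a nondegenerate interval, then $E=\sigma_e(T_a)$ for some real $a\in\linf$.
\end{pro}
\begin{proof}
After a translation we can assume that $0\in E$, and in the second case that $0$ is an interior point of $E$. Let $(c_j)$ be a sequence in $E$ that clusters at every point of $E$. Since $U_z^*\to0$ weakly, we can choose points $z_j$ inductively so that the disks $\psi_{z_j}(\frac12\disc)$ are disjoint and
$$
\|U_{z_j}^*e_n-f_{j,n}\|<2^{-j}\quad\text{for }0\le n\le j,
$$
where $\{f_{j,n}:0\le n\le j\}$ is an orthonormal system.

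Let $P_n$ be the orthogonal projection onto $\C e_n$, and $R_n=\sum_jc_jU_{z_j}^*P_nU_{z_j}$. The Toeplitz operator with symbol $\chi_{r\disc}$ is $\sum_nr^{2n+2}P_n$. Taking $r=1/2$ and using that the disks are disjoint, we see that $\|R_n\|\le4^{n+1}\sup|c_j|$. So $S_r=\sum_nr^{2n}R_n$ is norm continuous for $0\le r<1/2$. For $r>0$ it is the Toeplitz operator with symbol $r^{-2}\sum_jc_j\chi_{\psi_{z_j}(r\disc)}$.

Modulo compact operators, $S_r$ is the diagonal operator that multiplies $f_{j,n}$ by $c_jr^{2n}$ and vanishes on the orthogonal complement of these vectors. Therefore
$$
\sigma_e(S_r)=E\cup r^2E\cup r^4E\cup\cdots .
$$
This set is $E$ when $r=0$, and also for small $r>0$ when $0$ is an interior point of $E$.
\end{proof}

For $E=\{0,1\}$, the construction gives a real bounded symbol whose Toeplitz operator has essential spectrum $\{0\}\cup\{r^{2n}:n\ge0\}$. So the word ``infinite'' in Corollary \ref{spectra} cannot be replaced by ``connected'', or even by ``uncountable''.

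\end{document}
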